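\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title{A sharp Severi inequality for threefolds with nodal Albanese fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a minimal $n$-fold of general type and of maximal Albanese dimension. We prove that $K_X^n\geq K_X^{n-2}\cdot c_2(X)$ if the fibers of the Albanese morphism have dimension at most one and, away from codimension two, are reduced with at worst nodes. For threefolds this gives the sharp inequality $\vol(X)\geq 24\chi(\omega_X)$. The Albanese morphism is allowed to contract ruled surfaces, and no condition is imposed on the Gauss map.
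\end{abstract}
\maketitle

\section{Introduction}

Severi's inequality, proved by Pardini \cite{Par}, states that $K_S^2\geq 4\chi(\omega_S)$ for a minimal surface $S$ of maximal Albanese dimension. Barja \cite{Bar} and Zhang \cite{Zh} generalized it to $\vol(X)\geq 2\,n!\,\chi(\omega_X)$ in dimension $n$, and Jiang \cite{J} treated irregular varieties of arbitrary Albanese dimension.

The constant $2\,n!$ is attained by double covers of abelian varieties, so one expects a larger constant when the Albanese morphism is birational onto its image. Barja, Pardini and Stoppino \cite{BPS} obtained $\frac52\,n!$ in this case. For surfaces Reid \cite{Re1} conjectured the constant $6$. After work of Catanese \cite{Cat} and of Mendes Lopes and Pardini \cite{MLP}, the conjecture was recently settled.

\begin{theo}[\cite{DL}]
If $S$ is a minimal surface of general type whose Albanese morphism is birational onto its image, then $K_S^2\geq 6\chi(\omega_S)+2q(S)-6$.
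\end{theo}

A smooth ample divisor in an abelian variety of dimension $n+1$ satisfies $c_1^2=c_2$ and $K^n=(n+1)!\,\chi(\omega)$. Reid's inequality therefore suggests two questions about a minimal $n$-fold $X$ of general type with birational Albanese morphism.
\begin{itemize}
\item[(1)] Is $K_X^n\geq K_X^{n-2}\cdot c_2(X)$?
\item[(2)] Is $\vol(X)\geq (n+1)!\,\chi(\omega_X)$?
\end{itemize}
For $n=3$ the first inequality implies the second. If $X$ is smooth and its Albanese morphism is an immersion, then $\Omega_X$ is globally generated and (1) is the positivity of a Segre class. This argument breaks down as soon as $X$ contains a rational curve, because $\Omega_X$ is then not nef. We treat the following class of morphisms, which may contract divisors covered by rational curves.

\begin{defi}
A morphism $a:X\to A$ to an abelian variety is \emph{nodal} if
\begin{itemize}
\item[(i)] $a$ is generically finite onto its image and all its fibers have dimension at most one;
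\item[(ii)] there is a closed set $B\subset A$, with $a^{-1}(B)$ of codimension at least two, such that every scheme-theoretic fiber over $A\setminus B$ is reduced and has at worst ordinary nodes.
\end{itemize}
\end{defi}

\begin{theo}\label{main}
Let $X$ be a minimal variety of general type of dimension $n\geq3$ which admits a nodal morphism to an abelian variety. Then
$$K_X^n\geq K_X^{n-2}\cdot c_2(X).$$
\end{theo}

\begin{theo}\label{three}
Let $X$ be a minimal threefold of general type whose Albanese morphism $a$ is nodal. Then
$$\vol(X)\geq 24\chi(\omega_X).$$
If equality holds and $a$ is birational onto its image, then $X$ is Gorenstein, $q(X)=4$, and the canonical model of $X$ is the normalization of the divisor $a(X)$.
\end{theo}

Both inequalities are sharp. The general bounds of \cite{Bar,Zh} and of \cite{BPS} for threefolds are $12\chi(\omega_X)$ and $15\chi(\omega_X)$. Corollary \ref{normal} applies Theorem \ref{three} to normal subvarieties with curves of cyclic quotient, simple elliptic or cusp singularities.

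These results fall short of a full answer to either question. We do not treat non-reduced fibers along a divisor, or divisors with fibers of dimension at least two, and we prove nothing about (2) for $n\geq4$.

As in the work of Catanese \cite{Cat} and Manetti \cite{Man} on surfaces, we compute $c_2$ from general one-forms. They define a foliation by curves, and $K_X^2-c_2(X)$ is the sum of an effective cycle and of one divisor class on each contracted divisor. Such a class contains the canonical class of the foliation, which is negative on rational fibers. The key point (Lemma \ref{key}) is that the one-forms are closed, so that their leading coefficients along a fiber are exact differentials. This provides enough boundary on each rational component to compensate.

\section{Preliminaries}

We work over $\mathbb C$. A minimal variety is a projective $\mathbb Q$-factorial terminal variety with nef canonical class. Its singular locus has codimension at least three, so cycle classes of codimension two, such as $c_2(X)$, can be computed on the smooth locus. If $X$ is of general type, then $K_X$ is semiample.

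\subsection{Foliations defined by families of curves}
Let $h:E\to Z$ be a surjective morphism of normal projective varieties whose fibers are connected of dimension one. Let $\cF\subset T_E$ be the saturated subsheaf of vector fields tangent to the fibers. Its canonical class is $K_{\cF}=-\divi(w)$, where $w$ is any nonzero rational section of $\cF$. A prime divisor of $E$ is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise.

A vertical prime divisor $W$ dominates a divisor of $Z$, so some $u\in\mathbb C(Z)$ has $\ord_Wu>0$. A local generator $w_0$ of $\cF$ at the generic point of $W$ satisfies $w_0(u)=0$. Hence $w_0$ is tangent to $W$.

The next lemma is a standard form of semipositivity.

\begin{lemm}\label{fol}
Let $C$ be a general fiber of $h$.
\begin{itemize}
\item[(1)] If $g(C)\geq1$, then $K_{\cF}\cdot L^{\dim E-1}\geq0$ for every nef divisor $L$.
\item[(2)] If $g(C)=0$ and $\Delta$ is a reduced horizontal divisor with $\Delta\cdot C\geq2$, then $K_{\cF}+\Delta$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor.
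\end{itemize}
\end{lemm}

\begin{proof}
(1) We may assume that $L$ is ample. If the intersection number were negative, $\cF$ would be ample on a general complete intersection curve. The leaves through a general point of that curve would then be rational, by the theorem of Miyaoka and Bogomolov--McQuillan (see \cite{KST}).

(2) Choose a finite extension of $\mathbb C(Z)$ over which two distinct geometric points of the generic fiber of $\Delta$ become rational. Let $\rho:E'\to E$ be the normalization of $E$ in the compositum, and let $\sigma_1,\sigma_2\subset E'$ be the corresponding horizontal divisors. Choose $\varphi\in\mathbb C(E')$ whose divisor has horizontal part $\sigma_1-\sigma_2$.

Let $W\subset E$ be a prime divisor and $w_0$ a local generator of $\cF$ along $W$. If $W$ is vertical, then $w_0$ is logarithmic along $W$. It therefore lifts to a logarithmic vector field along each divisor above $W$, and $w_0(\varphi)/\varphi$ is regular there. If $W$ is horizontal, then $\rho$ is \'etale over its generic point, and $w_0(\varphi)/\varphi$ has at most simple poles, lying on $\sigma_1+\sigma_2$. Thus, for a nonzero rational section $w$ of $\cF$,
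$$\divi\big(w(\varphi)/\varphi\big)+\rho^*\big(\Delta-\divi(w)\big)\geq0.$$
We conclude by pushing forward to $E$.
\end{proof}

\subsection{The local structure of a nodal morphism}\label{local}
Let $a:X\to A$ be a nodal morphism from a minimal $n$-fold. Since $a$ is unramified at an isolated reduced point of a fiber, the prime divisors along which $a$ is ramified are exactly those contracted by $a$. We call them \emph{exceptional}. The image of each has dimension $n-2$.

Fix general forms $\alpha_1,\dots,\alpha_{n-1}\in H^0(A,\Omega_A)$. We use the same letters for functions and forms on $A$ and for their pullbacks to $X$.

Let $Z$ be the image of an exceptional divisor and let $E_Z$ be the sum of all exceptional divisors with image $Z$. For $z\in Z$ general, let $F$ be the one-dimensional part of $a^{-1}(z)$. It lies in the smooth locus of $X$.

\begin{lemm}\label{coordinates}
There are holomorphic functions $u_1,\dots,u_{n-2},t$ near $z$, vanishing at $z$, such that in a neighborhood of $F$:
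\begin{itemize}
\item[(1)] $\alpha_1\wedge\dots\wedge\alpha_{n-1}$ is a unit times $du_1\wedge\dots\wedge du_{n-2}\wedge dt$;
\item[(2)] $\divi(t)=E_Z+H$, where $H$ meets $F$ transversally at finitely many smooth points;
\item[(3)] at each point of $F$ there are local coordinates $u_1,\dots,u_{n-2},x_1,x_2$ on $X$ in which $t=x_1$ or $t=x_1x_2$.
\end{itemize}
\end{lemm}

\begin{proof}
Near $F$, the scheme $a^{-1}(Z)$ is flat over the smooth locus of $Z$ with reduced one-dimensional fibers. It is therefore reduced and equal to $E_Z$. In particular the conormal space $N^*_{Z/A,z}$ generates $\cO_F(-E_Z)$. As $z$ is general, the nodes of $F$ persist in the nearby fibers. So $E_Z$ has normal crossings near $F$, and its smooth locus and its double locus are smooth over $Z$.

The span of the $\alpha_i$ surjects onto $T^*_zZ$, with kernel a general line in $N^*_{Z/A,z}$. By Bertini's theorem, the corresponding section of $\cO_F(-E_Z)$ has only simple zeros, at smooth points of $F$. These conditions are open in $z$, so we may impose them at one general point of each $Z$ and then keep the $\alpha_i$ fixed.

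Local primitives of the $\alpha_i$ define a submersion $(A,z)\to(\mathbb C^{n-1},0)$ which embeds $Z$ as a smooth hypersurface. Choose coordinates $u_1,\dots,u_{n-2},t$ on the target such that this hypersurface is $\{t=0\}$. Then (1) holds. Since $dt$ spans the line above, (2) holds as well, and (3) follows.
\end{proof}

We write $U$ for the smooth surface $\{u_1=\dots=u_{n-2}=0\}$ near $F$, and $G$ for the divisor of $t$ on $U$. Thus $G=F+H|_U$ is a nodal curve.

\section{The Chern class inequality}

In this section $X$ and $a$ are as in Theorem \ref{main}, and $K=K_X$.

\subsection{A decomposition of $K^2-c_2$}
Put $\eta=\alpha_1\wedge\dots\wedge\alpha_{n-1}$. On the smooth locus of $X$, the wedge product with $\eta$ is a map $\Omega_X\to\omega_X$, that is, a section $v$ of $T_X\otimes\omega_X$. Let $\Sigma$ be its zero scheme and $I$ the ideal of $\Sigma$.

Where $a$ is unramified, the forms from $A$ generate $\Omega_X$, so $\Sigma$ has codimension two there or is empty. By Lemma \ref{coordinates}, $\Sigma$ contains no exceptional divisor. It is thus a degeneracy locus of the expected codimension. Hence $[\Sigma]=c_2(X)$ by \cite[Section 14.4]{Ful}, and on the smooth locus we have an exact sequence
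\begin{equation}\label{seq}
0\to\cO_X^{\oplus(n-1)}\to\Omega_X\to I\otimes\omega_X\to0.
\end{equation}

Consider the linear system of the forms $\eta\wedge\beta$ with $\beta\in H^0(A,\Omega_A)$. Its fixed part is
$$R=\sum_E k_EE,$$
where $E$ runs over the exceptional divisors and $k_E\geq1$. Let $R+P$ and $R+P'$ be the members given by two general forms $\beta,\beta'$. No two of $R,P,P'$ have a common component, and
$$K^2=K\cdot R+P\cdot R+P\cdot P'.$$

For each $E$, let $\nu:\widetilde E\to X$ be the normalization. Let $\cF_E$ be the foliation defined by the Stein factorization of $\widetilde E\to a(E)$. At a general point of $E$, the field $v$ spans the common kernel of the $\alpha_i$, which is the tangent line to the fiber of $a$. So $v$ induces a rational section of $\cF_E\otimes\nu^*\omega_X$. If $N_E$ is its divisor, then
\begin{equation}\label{adj}
\nu^*K\sim_{\mathbb Q} K_{\cF_E}+N_E.
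\end{equation}
Therefore
\begin{equation}\label{dec}
K^2-c_2(X)=\Gamma+\sum_Ek_E\,\nu_*(K_{\cF_E}+\nu^*P),
\end{equation}
where $\Gamma$ is the cycle
$$\Gamma=P\cdot P'+\sum_Ek_E\,\nu_*N_E-[\Sigma].$$

A general fiber $C$ of the Stein factorization is the normalization of a component of the curve $F$ of Section \ref{local}. We call $b\in C$ a \emph{node} if it lies over a node of $G$. In the coordinates of Lemma \ref{coordinates}, $v$ is a unit times $\partial_{x_2}$ or $x_1\partial_{x_1}-x_2\partial_{x_2}$. Hence $N_E|_C$ is the sum of the nodes, and by (\ref{adj})
\begin{equation}\label{deg}
K\cdot C=2g(C)-2+\#\{\text{nodes of }C\}.
\end{equation}

For a node $b$, let $k'_b$ be the coefficient in $R$ of the other branch of $G$ at that point. It is $0$ if that branch belongs to $H$. Put
$$c_b=\begin{cases}
1&\text{if }\nu(b)\in P,\\
2&\text{if }\nu(b)\notin P\text{ and }k'_b>k_E,\\
0&\text{otherwise.}
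\end{cases}$$
As $C$ varies among general fibers, $c_b$ is constant along each horizontal component of $N_E$. Let $D_E$ be the effective horizontal divisor on $\widetilde E$ with $D_E|_C=\sum c_b\,b$.

\begin{prop}\label{effective}
The cycle $\Gamma'=\Gamma-\sum_Ek_E\,\nu_*D_E$ is effective.
\end{prop}

\begin{proof}
Let $W\subset X$ be a subvariety of codimension two.

Assume first that $W$ is not the image of a horizontal divisor of any $\widetilde E$. Then $\Gamma$ and $\Gamma'$ have the same multiplicity along $W$. Let $r,p,p'$ be equations of $R,P,P'$ in the regular local ring $\cO=\cO_{X,W}$. We have $(rp,rp')\subset I$. For a general $f\in I$, the lengths satisfy
$$\ell(\cO/I)=\ell\big(\cO/(I:r)\big)+\ell\big(\cO/(I,r)\big)
\leq\ell\big(\cO/(p,p')\big)+\ell\big(\cO/(f,r)\big).$$
The first term on the right is the multiplicity of $P\cdot P'$ along $W$. The second is
$$\sum_Ek_E\sum_{\widetilde W}[\mathbb C(\widetilde W):\mathbb C(W)]\,\ord_{\widetilde W}(I),$$
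where $\widetilde W$ runs over the prime divisors of $\widetilde E$ above $W$.

Each $\widetilde W$ is vertical. A local generator of $\cF_E$ is therefore tangent to $\widetilde W$, and it is nonzero at a general point of $\widetilde W$. Since $\widetilde W\to W$ is generically \'etale, its image in $\nu^*T_X$ is also nonzero there. It follows that $\ord_{\widetilde W}(I)$ is the coefficient of $\widetilde W$ in $N_E$. So $\Gamma$ has nonnegative multiplicity along $W$.

Now assume that $W\subset E$ and that $W$ dominates $Z=a(E)$. Every exceptional divisor containing $W$ then has image $Z$, and we may compute at a point $x\in W$ above a general $z\in Z$. If $G$ is smooth at $x$, then $v(x)\neq0$ and only $P\cdot P'$ contributes to $\Gamma'$.

If $x$ is a node of $G$, let $k\leq k'$ be the coefficients in $R$ of the two branches. Note that $k'\geq1$. Here $I=(x_1,x_2)$, so the multiplicity of $\Gamma$ along $W$ is
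$$k+k'-1+\operatorname{mult}_W(P\cdot P').$$
There are finitely many such $W$, and they do not depend on $\beta$. So if $W\subset P$, then $W$ lies in the base locus of the moving part, and $W\subset P'$. The multiplicity is then at least $k+k'$. If $W\not\subset P$, it is nonnegative, and it is at least $2k$ when $k<k'$. In each case it is at least the multiplicity of $\sum k_E\nu_*D_E$.
\end{proof}

\subsection{Rational components of the fibers}
Fix $E$ and $C$ as above. Write $k=k_E$ and
$$\Theta=(\nu^*P+D_E)|_C.$$
By the definition of $c_b$, a node in the support of $\Theta$ has multiplicity at least two in $\Theta$.

\begin{lemm}\label{exact}
There is a nonconstant rational function $\psi$ on $C$ such that
$$\divi(d\psi)=\nu^*P|_C+\sum_{b\ \mathrm{node}}(k'_b-k-1)\,b.$$
\end{lemm}

\begin{proof}
Let $y_0$ be a local primitive of $\beta$ at $z$, regarded as a function on $U$. The divisor of $dt\wedge dy_0$ is $(R+P)|_U$.

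Suppose that $y_j$ is meromorphic on $U$ and has no pole along $\nu(C)$. Since $t$ vanishes to order one along $\nu(C)$, the form $dt\wedge dy_j$ vanishes along $\nu(C)$ if and only if $y_j|_C$ is a constant $\lambda_j$. In that case $y_{j+1}=(y_j-\lambda_j)/t$ again has no pole along $\nu(C)$, and
$$dt\wedge dy_j=t\,dt\wedge dy_{j+1}.$$
The process stops at $j=k$. Thus $\psi=y_k|_C$ is nonconstant and $dt\wedge dy_k=t^{-k}dt\wedge dy_0$.

Let $p$ be a local equation of $P$. At a smooth point of $G$, the last identity shows that $d\psi$ is a unit times $p\,dx_2$. At a node $b$, write $t=x_1x_2$, the branch $b$ being $\{x_1=0\}$. Up to a unit,
$$dt\wedge dy_k=x_2^{k'_b-k}\,p\,dx_1\wedge dx_2.$$
Since $dt=x_2\,dx_1$ along this branch, $d\psi$ is a unit times $x_2^{k'_b-k-1}p\,dx_2$.
\end{proof}

\begin{lemm}\label{key}
Assume that $g(C)=0$. Then either $\Supp\Theta$ contains two distinct points, or $K\cdot C=0$ and $\deg\Theta\geq2$.
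\end{lemm}

\begin{proof}
By Lemma \ref{exact}, the zeros of $d\psi$ lie in $\Supp\Theta$, and every node outside $\Supp\Theta$ is a pole of $\psi$.

Suppose that $\Supp\Theta$ has at most one point. Then $\psi:C\to\mathbb P^1$ has at most one finite critical value. It is therefore a cyclic cover totally ramified over $\infty$, or an isomorphism. In both cases it has exactly one pole. So $C$ has at most two nodes, and at most one of them lies outside $\Supp\Theta$.

Since $K$ is nef, (\ref{deg}) shows that $C$ has exactly two nodes and that $K\cdot C=0$. One of the nodes lies in $\Supp\Theta$, hence $\deg\Theta\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M_E=K_{\cF_E}+\nu^*P+D_E$. By (\ref{dec}),
\begin{equation}\label{final}
K^n-K^{n-2}\cdot c_2(X)=K^{n-2}\cdot\Gamma'+\sum_Ek_E\,(\nu^*K)^{n-2}\cdot M_E.
\end{equation}
The first term on the right is nonnegative by Proposition \ref{effective}. The divisor $\nu^*P+D_E$ is effective. Hence, by Lemma \ref{fol}, the term of $E$ is nonnegative if $g(C)\geq1$, or if $g(C)=0$ and $\Supp\Theta$ contains two points.

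In the remaining case, Lemma \ref{key} gives $K\cdot C=0$ and $M_E\cdot C=\deg\Theta-2\geq0$. The morphism defined by a large multiple of $K$ then contracts the curves $C$. If the image of $E$ has dimension less than $n-2$, the term of $E$ is zero. Otherwise, $n-2$ general pluricanonical divisors cut out on $\widetilde E$ a union of general curves $C$, and the term is a positive multiple of $M_E\cdot C$.
\end{proof}

\section{Irregular threefolds}

\subsection{The Severi inequality and the case of equality}

\begin{proof}[Proof of Theorem \ref{three}]
The Riemann--Roch formula for terminal threefolds \cite[Section 10]{Re2} gives
$$24\chi(\omega_X)=-24\chi(\cO_X)=K\cdot c_2(X)-\sum_i\Big(r_i-\frac1{r_i}\Big).$$
Here the $r_i\geq2$ are the indices in the basket of $X$, which is empty exactly when $X$ is Gorenstein. Since $\vol(X)=K^3$, Theorem \ref{main} yields
$$\vol(X)\geq24\chi(\omega_X)+\sum_i\Big(r_i-\frac1{r_i}\Big).$$

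Assume now that $\vol(X)=24\chi(\omega_X)$ and that $a$ is birational onto its image. Then $X$ is Gorenstein and every term on the right of (\ref{final}) vanishes. The canonical model has rational singularities, so $a$ factors through it. In particular $K$ has positive degree on every curve which is not contracted by $a$.

\emph{Step 1: $K\cdot C=0$ for every exceptional divisor $E$.}
Suppose that $K\cdot C>0$. As $G\cdot C=0$, we have
\begin{equation}\label{PC}
P\cdot C=K\cdot C+\sum_{b\ \mathrm{node}}(k-k'_b).
\end{equation}
So $P\cdot C>0$, or $k'_b>k$ for some $b$. In both cases $\Theta\neq0$. If $g(C)\geq1$, Lemma \ref{fol}(1) gives $\nu^*K\cdot M_E>0$, a contradiction.

If $g(C)=0$, then $\Supp\Theta$ contains two points by Lemma \ref{key}, and $M_E$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor. This divisor has no horizontal component, because $\nu^*K\cdot M_E=0$. So $\deg\Theta=2$, and $\Supp\Theta$ contains no node. Every node is then a pole of $d\psi$. An exact differential has no simple pole, so $k-k'_b\geq1$ for all $b$. Now (\ref{deg}) and (\ref{PC}) give
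$$2=P\cdot C\geq2K\cdot C+2,$$
again a contradiction.

\emph{Step 2: the canonical model is finite over $A$.}
Let $W$ be a curve with $K\cdot W>0$ which is not contained in $R$. The multiplicity of $\Gamma'$ along $W$ is zero, so $I=(p,p')$ in $\cO_{X,W}$. By (\ref{seq}), the forms $\alpha_1,\alpha_2,\beta,\beta'$ generate $\Omega_X$ at the generic point of $W$. In particular $a$ does not contract $W$.

A contracted curve inside $R$ lies in a fiber of some $E\to a(E)$, and has $K$-degree zero by Step 1 and the nefness of $K$. The canonical model is therefore finite and birational over $a(X)$, so it is the normalization of $a(X)$.

\emph{Step 3: $q(X)=4$.}
Let $X^0$ be the open set where $X$ is smooth and $a$ is unramified. Let $\mathcal T\subset\mathbb P(T_0A)$ be the closure of the union of the planes $\mathbb P(T_xX)$ with $x\in X^0$.

Suppose that $\dim\mathcal T\geq4$. Then the general linear space $\{\alpha_1=\alpha_2=\beta=\beta'=0\}$ pulls back to a nonempty curve in the fivefold $\mathbb P(T_{X^0})$. Four general forms have rank at least two everywhere on $X^0$, so this curve maps to a curve of $X^0$. Along it the four forms do not generate $\Omega_X$, contrary to Step 2. Hence $\dim\mathcal T\leq3$.

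Since $a(X)$ is of general type, its Gauss map is generically finite \cite{GH}. So $\mathcal T$ contains a three-dimensional family of planes. It is then a linear $\mathbb P^3$, since its general hyperplane section is an irreducible surface containing a two-dimensional family of lines. No nonzero form on $A$ pulls back to zero on $X$, so $\mathcal T$ spans $\mathbb P(T_0A)$. Thus $q(X)=4$.
\end{proof}

\subsection{Normal subvarieties of abelian varieties}

\begin{coro}\label{normal}
Let $Y\subset A$ be a normal threefold of general type, and let $X\to Y$ be a minimal model. Assume that no surface of $X$ is mapped to a point. Assume also that, at a general point of each curve of singularities of $Y$, the transversal surface singularity is one of the following:
\begin{itemize}
\item[(1)] a rational singularity with reduced fundamental cycle, for instance a cyclic quotient singularity;
\item[(2)] a simple elliptic or cusp singularity whose fundamental cycle has self-intersection at most $-2$.
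\end{itemize}
Then $\vol(X)\geq24\chi(\omega_X)$.
\end{coro}

\begin{proof}
The morphism $X\to Y$ is an isomorphism over the smooth locus of $Y$. Over a general transversal slice it restricts to the minimal resolution. In both cases the scheme-theoretic fiber of the minimal resolution is the fundamental cycle, by \cite{Art} and \cite{Lau} respectively, and this cycle is a reduced nodal curve. So $X\to A$ is nodal, and we apply Theorem \ref{main} and the Riemann--Roch formula.
\end{proof}

\begin{exam}
Let $V\subset\mathbb P^g$ be an embedding of the product of $\mathbb P^1$ with the cone over a twisted cubic. Let $\widetilde V=\mathbb P^1\times\mathbb F_3$ be its resolution. Take a simple abelian variety $A$ of dimension $g$ and a finite morphism $A\to\mathbb P^g$, composed with a general automorphism of $\mathbb P^g$.

By Kleiman's transversality theorem, a connected component $X$ of $A\times_{\mathbb P^g}\widetilde V$ is smooth. It is of general type because $A$ is simple. The positive-dimensional fibers of $X\to A$ are reduced smooth rational curves of canonical degree one, and they sweep out a surface. Every rational curve of $X$ is one of these fibers, so $K_X$ is nef by the cone theorem. Thus $X\to A$ is nodal and $\vol(X)\geq24\chi(\omega_X)$, although $\Omega_X$ has a negative quotient on each curve of the ruling.
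\end{exam}

\begin{rema}
Theorem \ref{main} does not assume that $a$ is birational. The double covers of abelian threefolds with $\vol=12\chi(\omega)$ are excluded because their fibers over the branch divisor are not reduced.
\end{rema}

\end{document}
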